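\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\newcommand{\N}{\mathbb N_0}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Operators on multi-parameter Haar system Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a $d$-parameter Haar system Hardy space, that is, the completion of the span of the $d$-fold tensor Haar system under an iterated rearrangement invariant norm, with a square function taken in some of the variables. For $d=2$, Lechner, Motakis, M\"uller and Schlumprecht reduced every bounded Haar multiplier on $Z$ to an operator $\lambda\cC+\mu(\Id-\cC)$, where $\cC$ is Capon's projection.

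For every $d$, we reduce every bounded operator on $Z$ to a linear combination of $d!$ Capon projections, and we determine exactly which combinations are bounded. In particular, for $d=2$ the projection $\cC$ is bounded if and only if the Haar system is unconditional in $Z$. We deduce that $\cL(Z)$ has at most $d!$ maximal ideals, and that $L^p(H^q)$ and $H^p(L^q)$ are primary for $1\le p,q<\infty$. The number $d!$ is optimal: certain Hardy spaces built on Zygmund classes have operator algebras with exactly $d!$ maximal ideals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An operator $T$ on a Banach space is often studied through its compressions $ATB$, where $AB=\Id$. If one of them is close to a scalar operator, then the identity factors through $T$ or $\Id-T$. This is the main step in most proofs that a space is primary. On function spaces, $A$ and $B$ usually come from block bases of the Haar system with rapidly increasing frequencies. In several variables the resulting compression depends on the order in which the frequencies tend to infinity. We show that one number for each order is all that remains of $T$, and that in general none of these numbers can be discarded.

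\subsection{Concepts, methods and techniques}

\subsubsection{\bf One parameter}
The method goes back to the proof of Enflo and Maurey \cite{Ma} that $L^p$ is primary. Lechner and Speckhofer \cite{LS} extended the underlying factorization theorem to all one-parameter Haar system Hardy spaces other than $C(\Delta)$.

\subsubsection{\bf Mixed norm spaces}
For $1<p,q<\infty$, primarity was proved for $L^p(L^q)$ by Capon \cite{Ca}, for $H^1(H^1)$ by M\"uller \cite{Mu}, for $L^1(L^p)$ by Lechner, Motakis, M\"uller and Schlumprecht \cite{LMMS1}, and recently for $L^p(L^1)$ by A.~Acuaviva and P.~Acuaviva \cite{AA}. The last paper compresses an arbitrary operator on the doubly cancellative part of $L^p(L^1)$ to a scalar, up to a small error.

\subsubsection{\bf The multiplier theorem}
Our starting point is the main theorem of \cite{LMMS2}, which holds on every bi-parameter Haar system Hardy space. It says that a bounded Haar multiplier has compressions arbitrarily close to $\lambda\cC+\mu(\Id-\cC)$. Here $\lambda$ and $\mu$ are the two iterated limits of its averaged entries, and they coincide if $\cC$ is unbounded. That paper asks when general operators can be reduced in the same way, when $\cC$ is bounded, and whether $\lambda\cC+\mu(\Id-\cC)$ can always be reduced further to a scalar.

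\subsubsection{\bf The present paper}
We answer these three questions in any number of parameters.

For the reduction we use random Rademacher functions, with variance estimates of the kind found in \cite{Le,Sp}. We choose them one at a time, after passing to the limit in all later choices. The limit operators which can occur at a given stage span a finite-dimensional space. Control of finitely many matrix entries therefore gives control of the operator norm.

To decide which Capon projections are bounded, we relate them to Stein's martingale inequality. We then use the principle of Kalton, Lorist and Weis \cite[Theorem~2.3.1]{KLW} that square function estimates on a lattice produce weighted $L^2$ estimates.

The optimality proof uses products of matrix entries, as in Kalton's work on lattice structures \cite{Ka}. It is also related in spirit to Bourgain's proof \cite{Bo1} that the Hardy spaces in one and two variables are not isomorphic.

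\subsection{Organization of the paper}
Section~\ref{s:main} contains the definitions and statements. We prove the reduction in Section~\ref{s:stab}, study the Capon projections and maximal ideals in Section~\ref{s:stein}, and prove optimality in Section~\ref{s:sharp}.

\section{Main results}\label{s:main}

\subsection{Haar system Hardy spaces}
Scalars are real and $[d]=\{1,\dots,d\}$. We identify $[0,1)$, up to a null set, with $\Delta=\{\pm1\}^{\N}$. The Rademacher functions $r_0,r_1,\dots$ are then the \emph{digits} of a point. The dyadic intervals of \emph{level} $n$ form the partition $\cD_n$ generated by $r_0,\dots,r_{n-1}$, and $h_I=\chi_Ir_n$ for $I\in\cD_n$. We write $E_n$ for the conditional expectation with respect to $\cD_n$ and put $D_n=E_{n+1}-E_n$. A \emph{step function} is a function of finitely many digits, and $\langle f,g\rangle=\int fg$.

A \emph{Haar system space} $X$ is the completion of the step functions on $\Delta$ under a norm which depends only on the distribution of $|f|$ and satisfies $\|1\|_X=1$. We recall some standard facts \cite{LMMS1,LS,KMS}. The norm is a lattice norm between those of $L^1$ and $L^\infty$. Conditional expectations with respect to finitely many step functions are contractions. The associate norm satisfies $\|\chi_I\|_X\|\chi_I\|_{X'}=|I|$. Unless its norm is equivalent to the supremum norm, $X$ is a separable rearrangement invariant space in the sense of \cite{LT}. The Haar system is unconditional in $X$ if and only if the Boyd indices of $X$ are non-trivial \cite[Theorem~2.c.6]{LT}.

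\begin{dfn}
Let $X_1,\dots,X_d$ be Haar system spaces and $H\subset[d]$. Let $F=X_1(X_2(\cdots(X_d)))$ be the mixed norm space on $\Delta^d$. For a dyadic rectangle $R=I_1\times\dots\times I_d$ put $h_R=h_{I_1}\otimes\dots\otimes h_{I_d}$, and let $\cV$ be the span of these functions. The \emph{Haar system Hardy space} $Z=Z(H;X_1,\dots,X_d)$ is the completion of $\cV$ under
\[
\Bigl\|\sum_Ra_Rh_R\Bigr\|_Z
=\Bigl\|\mathbb E\Bigl|\sum_R\Bigl(\prod_{c\in H}\sigma^{(c)}_{I_c}\Bigr)a_Rh_R\Bigr|\Bigr\|_F ,
\]
where the $\sigma_I^{(c)}$ are independent random signs.
\end{dfn}

For $d=2$ these are the spaces of \cite{LMMS2}. For example, $L^p(H^q)=Z(\{2\};L^p,L^q)$ and $H^p(L^q)=Z(\{1\};L^p,L^q)$. Since a point lies in only one interval of each level, the signs may equally well be indexed by levels.

A superscript $c$ indicates that an operator acts in the variable $x_c$. For $G\subset[d]$ and $n\in\N^G$ put $D_n=\prod_{c\in G}D^c_{n_c}$, and define
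\[
S_Gf=\Bigl(\sum_{n\in\N^G}|D_nf|^2\Bigr)^{1/2},\qquad S_\emptyset f=|f|.
\]
Khintchine's inequality gives $\|f\|_Z\sim\|S_Hf\|_F$. For $n\in\N^d$, let $\cD_n$ be the set of rectangles whose sides have levels $n_1,\dots,n_d$.

\begin{dfn}
Level $n$ in coordinate $c$ is assigned the \emph{time} $dn+d-c$. Let $\pi=(c_1,\dots,c_k)$ be an ordering of a subset of $[d]$. The \emph{Capon projection} $\cC_\pi\colon\cV\to\cV$ fixes $h_R$ if the times of the sides $I_{c_1},\dots,I_{c_k}$ increase, and annihilates $h_R$ otherwise.
\end{dfn}

For $d=2$ we have $\cC_{(2,1)}=\cC$ and $\cC_{(1,2)}=\Id-\cC$.

\subsection{Reduction of operators}
We use the terminology of \cite{LMMS2}. The algebra $\cL(Z)$ \emph{approximately $C$-projectionally reduces} to a class $\mathcal B\subset\cL(Z)$ if for all $T\in\cL(Z)$ and $\eta>0$ there are $D\in\mathcal B$ and $A,B\in\cL(Z)$ with
\[
AB=\Id,\qquad\|A\|\|B\|\le C,\qquad\|ATB-D\|\le\eta.
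\]
The space $Z$ has the \emph{primary factorization property} if for every $T$ we can write $\Id=ATB$ or $\Id=A(\Id-T)B$, with a bound on $\|A\|\|B\|$ independent of $T$.

Fix a non-principal ultrafilter $\cU$ on $\N$. For $T\in\cL(Z)$ and orderings $\pi=(c_1,\dots,c_d)$ of $[d]$, put
\[
\lambda_\pi(T)=\lim_{n_{c_1}\to\cU}\cdots\lim_{n_{c_d}\to\cU}\sum_{R\in\cD_n}\langle Th_R,h_R\rangle,
\qquad
\Lambda(T)=\sum_\pi\lambda_\pi(T)\,\cC_\pi .
\]
Each $\lambda_\pi$ is a linear functional with $\|\lambda_\pi\|=\lambda_\pi(\Id)=1$; see \eqref{e:hom}.

\begin{thm}\label{t:red}
Let $Z$ be a $d$-parameter Haar system Hardy space. For every $T\in\cL(Z)$, the operator $\Lambda(T)$ is bounded and $\|\Lambda(T)\|\le\|T\|$. For every $\eta>0$ there are contractions $A,B$ on $Z$ with
\[
\|AB-\Id\|<\eta\qquad\text{and}\qquad\|ATB-\Lambda(T)\|<\eta .
\]
In particular, for every $C>1$, $\cL(Z)$ approximately $C$-projectionally reduces to the bounded linear combinations of the $\cC_\pi$.

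The contractions can be chosen with $AB=\Id$ if $T$ is a Haar multiplier, or if no $X_c$ has a norm equivalent to that of $L^1$ or $L^\infty$.
\end{thm}

The case of a Haar multiplier with $d=2$ is the main theorem of \cite{LMMS2}. We next identify the bounded combinations.

\begin{dfn}
Put $W_c=X_{c+1}(\cdots(X_d))$ for $c<d$, and $W_d=\mathbb R$. A coordinate $c$ is \emph{regular} if $X_c$ has non-trivial Boyd indices and $W_c$ is a UMD space. We write
\[
H^+=H\cup\{c:c\text{ is regular}\},\qquad H^-=H\setminus\{c:c\text{ is regular}\}.
\]
\end{dfn}

\begin{thm}\label{t:bdd}
The operator $\sum_\pi a_\pi\cC_\pi$, where $\pi$ runs through the orderings of $[d]$, is bounded on $Z$ if and only if $a_\pi$ depends only on the ordering which $\pi$ induces on $H^+$.
\end{thm}

\begin{cor}\label{c:unc}
For $d\ge2$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item All Capon projections are bounded on $Z$.
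\item $H^+=[d]$.
\item The system $(h_R)$ is unconditional in $Z$.
\item $Z$ embeds into a Banach space with an unconditional basis.
\end{enumerate}
\end{cor}

\subsection{Factorization and maximal ideals}
Regular coordinates can be removed by one more compression. All ideals below are two-sided.

\begin{thm}\label{t:ideals}
Let $Z=Z(H;X_1,\dots,X_d)$ and $k=|H^-|$.
\begin{enumerate}[label=(\roman*)]
\item For some $C$, $\cL(Z)$ approximately $C$-projectionally reduces to the span of the $k!$ bounded projections $\cC_\omega$, where $\omega$ is an ordering of $H^-$.
\item $\cL(Z)$ has at most $k!$ maximal ideals.
\item If $k\le1$, then $Z$ has the primary factorization property. If in addition $X_1=L^p$, $1\le p<\infty$, or $X_1=C(\Delta)$, then $Z$ is primary.
\end{enumerate}
In particular, $L^p(H^q)$ and $H^p(L^q)$ are primary for all $1\le p,q<\infty$.
\end{thm}

For $0\le\gamma<1/2$ put $\varphi_\gamma(t)=t\log^\gamma(e/t)$, and equip the Zygmund class $L\log^\gamma L$ with the norm $\int_0^\infty\varphi_\gamma(|\{|f|>\tau\}|)\,d\tau$. Our last theorem shows that the number $d!$ cannot be lowered.

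\begin{thm}\label{t:sharp}
Let $0\le\gamma_1<\dots<\gamma_d$ with $\gamma_1+\dots+\gamma_d<1/2$, and let
\[
Z=Z([d];L\log^{\gamma_1}L,\dots,L\log^{\gamma_d}L).
\]
For distinct orderings $\pi,\pi'$ of $[d]$ we have
\begin{equation}\label{e:orth}
\lambda_\pi(A\cC_{\pi'}B)=0,\qquad A,B\in\cL(Z).
\end{equation}
Consequently, $\cL(Z)$ has exactly $d!$ maximal ideals, and every class to which $\cL(Z)$ approximately projectionally reduces spans a space of dimension at least $d!$.
\end{thm}

\subsection{Conclusions and open problems}
For the spaces $Z(H;X,Y)$ of \cite{LMMS2} we obtain the following table. Here $B(X)$ means that $X$ has non-trivial Boyd indices.
\begin{center}
\begin{tabular}{c|l|l}
$H$ & $\cC$ is bounded & primary factorization property\\ \hline
$\emptyset$ & iff $B(X)$, $B(Y)$ and $Y$ is UMD & always\\
$\{1\}$ & iff $B(Y)$ & always\\
$\{2\}$ & iff $B(X)$ and $Y$ is UMD & always\\
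$\{1,2\}$ & always & if $B(Y)$, but not in general
\end{tabular}
\end{center}
Corollary~\ref{c:unc} answers positively the three questions of \cite{LMMS2} on unconditionality. Note that $\cC$ is unbounded on $L^p(H^1)$, $1<p<\infty$, although the introduction of \cite{LMMS2} counts this space among the unconditional cases. Theorem~\ref{t:sharp}, with $X=L^1$ and $Y=L\log^{1/4}L$, answers negatively the question whether the span of $\cC$ and $\Id-\cC$ always reduces to the scalars.

Two points are not settled here. First, we do not compute the number of maximal ideals of $\cL(Z)$ for each $Z$ with $|H^-|\ge2$. It is not determined by the Boyd indices, since $\cL(H^1(H^1))$ has a unique maximal ideal \cite{Mu,KL}. Second, for general operators and $X_c$ equivalent to $L^1$ or $L^\infty$, we obtain the reduction for every $C>1$ but not for $C=1$.

\section{Stabilization of operators}\label{s:stab}

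In this section we prove Theorem~\ref{t:red}.

\subsection{Walsh functions and exterior factors}
A time $j=dn+d-c$ determines $n$ and the coordinate $c=c(j)$. Put $\epsilon_j(x)=r_n(x_c)$. The Walsh functions $w_\alpha=\prod_{j\in\alpha}\epsilon_j$, where $\alpha$ is a finite set of times in which every coordinate occurs, form an orthonormal algebraic basis of $\cV$. If $\pi$ lists the coordinates in the order of their last occurrence in $\alpha$, then $\cC_\pi w_\alpha=w_\alpha$.

Let $\cR_n$ be the set of functions $\sum_{K\in\cD_n}\theta_Kh_K$ with $\theta_K\in\{-1,0,1\}$, and let $\cR$ be the disjoint union of these sets. Members of $\cR_n$ are said to have level $n$. Given $\rho_0,\rho_1,\ldots\in\cR$ of strictly increasing levels, define
\begin{equation}\label{e:AB}
\rho_\alpha(x)=\prod_{j\in\alpha}\rho_j(x_{c(j)}),\qquad
Bw_\alpha=\rho_\alpha,\qquad
Af=\sum_\alpha\langle f,\rho_\alpha\rangle w_\alpha\quad(f\in\cV).
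\end{equation}

\begin{lem}\label{l:AB}
The operators $A$ and $B$ are contractions on $Z$. If $|\rho_j|=1$ for all $j$, then $AB=\Id$.
\end{lem}

\begin{proof}
Suppose first that $|\rho_j|=1$ for all $j$. Then the $\rho_j$ are independent symmetric signs, so $AB=\Id$. A product of some $\rho_j$ lies in the range of $D_n$, where $n$ is the level of its last factor. Thus $B$ is a composition of $d$ distribution preserving substitutions, one in each variable, which carry distinct levels to distinct levels. Hence $B$ is an isometry.

On a given $f\in\cV$, the map $BA$ acts as a product of conditional expectations, each in one variable and with respect to finitely many $\rho_j$. Such an expectation commutes with all $D^c_n$ and is a positive contraction on $F$. By Jensen's inequality it is a contraction on $Z$. So $\|A\|\le1$.

In general, write each $\rho_j$ as the average of two unimodular functions of the same level, and choose one of the two at random, independently for each $j$. Then $A$ and $B$ are the expected values of the resulting contractions.
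\end{proof}

The same argument shows that the projections onto $\operatorname{span}\{w_\alpha:\max\alpha\le j\}$ are contractive. Hence $\cV$ is a $1$-norming subspace of $Z^*$.

Call a step function on $\Delta$ \emph{homogeneous} if it is constant or lies in the range of some $D_n$. For homogeneous $f_c,g_c$ of mean zero we have
\begin{equation}\label{e:hom}
\|f_1\otimes\dots\otimes f_d\|_Z=\prod_c\|f_c\|_{X_c},\qquad
\|g_1\otimes\dots\otimes g_d\|_{Z^*}\le\prod_c\|g_c\|_{X_c'} .
\end{equation}
The inequality follows from H\"older's inequality and from $\|D_nf\|_F\le\|f\|_Z$ for $n\in\N^H$.

\subsection{Generic Rademacher functions}
A bilinear form $\beta$ on the step functions on $\Delta$ is \emph{admissible} if there are a Haar system space $X$ and a constant $C$ such that $|\beta(f,g)|\le C\|f\|_X\|g\|_{X'}$ for all homogeneous $f,g$.

\begin{lem}\label{l:ultra}
There is an ultrafilter $\cW$ on $\cR$, whose image under the level map is $\cU$, such that for all admissible $\beta$ and all step functions $f,g$,
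\begin{gather}
\lim_{\rho\to\cW}\beta(\rho f,\rho g)=\lim_{n\to\cU}\sum_{K\in\cD_n}\beta(h_Kf,h_Kg),\label{e:quad}\\
\lim_{\rho\to\cW}\beta(\rho f,g)=\lim_{\rho\to\cW}\beta(f,\rho g)=0.\label{e:lin}
\end{gather}
One can take $\cW$ concentrated on unimodular functions if \eqref{e:lin} is required only when
\begin{equation}\label{e:small}
\lim_{n\to\infty}\max_{K\in\cD_n}\bigl(|\beta(h_Kf,g)|+|\beta(f,h_Kg)|\bigr)=0 .
\end{equation}
\end{lem}

\begin{proof}
By the finite intersection property, it suffices to fix finitely many triples $(\beta,f,g)$ and to find $\rho\in\cR_n$, for all large $n$, such that the quantities
\[
\beta(\rho f,g),\qquad\beta(f,\rho g),\qquad\beta(\rho f,\rho g)-\sum_{K\in\cD_n}\beta(h_Kf,h_Kg)
\]
tend to zero as $n\to\infty$. Let $n$ be so large that all $f,g$ are $\cD_n$-measurable. Constants below do not depend on $n$.

Let $(l_K)_{K\in\cD_n}$ be one of the arrays $(\beta(h_Kf,g))$ and $(\beta(f,h_Kg))$. A step function is a finite sum of homogeneous ones, so testing with signs gives $\sum_K|l_K|\le C$. Put $\theta_K=0$ if $|l_K|>1/n$ for one of these arrays. This affects $O(n)$ intervals. Let the other $\theta_K$ be independent random signs, and put $\rho=\sum\theta_Kh_K$. Then $\mathbb E(\sum\theta_Kl_K)^2\le C/n$.

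Next put $b_{KL}=\beta(h_Kf,h_Lg)$. Admissibility gives
\[
|b_{KL}|\le C2^{-n},\qquad\sum_L|b_{KL}|\le C\|\chi_K\|_X,\qquad\sum_K|b_{KL}|\le C\|\chi_L\|_{X'} .
\]
One of the last two norms is at most $2^{-n/2}$. Hence $\sum_{K,L}|b_{KL}|\le C2^{n/2}$, and
\[
\mathbb E\Bigl(\sum_{K\ne L}\theta_K\theta_Lb_{KL}\Bigr)^2\le2\sum_{K,L}b_{KL}^2\le C2^{-n/2}.
\]
The omitted diagonal terms contribute $O(n2^{-n})$. Chebyshev's inequality now gives $\rho$. Under \eqref{e:small} we have $\sum l_K^2\to0$, so no zeros are needed.
\end{proof}

\subsection{Proof of Theorem~\ref{t:red}}
\ \par\smallskip
\noindent\textsf{Step 1: limits in one coordinate.}
Let $\mathfrak B$ be the space of $2d$-linear forms $\beta(f_1,g_1,\dots,f_d,g_d)$ on step functions which, for homogeneous arguments, are bounded by a multiple of $\prod_c\|f_c\|_{X_c}\|g_c\|_{X_c'}$. By \eqref{e:hom}, it contains
\[
\beta_T=\Bigl\langle T\bigotimes_c(f_c-E_0f_c),\bigotimes_c(g_c-E_0g_c)\Bigr\rangle .
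\]
Fixing all arguments of $\beta\in\mathfrak B$ except $f_c,g_c$ gives an admissible form. Define $Q_c\beta\in\mathfrak B$ by
\[
(Q_c\beta)(\dots,f_c,g_c,\dots)=\lim_{\rho\to\cW}\beta(\dots,\rho f_c,\rho g_c,\dots).
\]
Call $\beta$ \emph{local in $c$} if it depends on $f_c,g_c$ only through $f_cg_c$. By \eqref{e:quad}, the form $Q_c\beta$ is local in $c$, and $Q_c\beta=\beta$ if $\beta$ is local in $c$. Every $Q_b$ preserves locality in $c$. So, in a composition of these maps, only the first application of each $Q_c$ has any effect.

\smallskip\noindent\textsf{Step 2: finite-dimensionality.}
For a bilinear form $\Phi$ on $\cV$, put
\[
\|\Phi\|=\sup\{|\Phi(f,g)|:\|f\|_Z\le1,\ \|g\|_{Z^*}\le1\}.
\]
Given $\rho_0,\dots,\rho_{j-1}$ of increasing levels, define
\[
\Phi_j(w_\alpha,w_{\alpha'})=\lim_{\rho_j\to\cW}\lim_{\rho_{j+1}\to\cW}\cdots\langle T\rho_\alpha,\rho_{\alpha'}\rangle .
\]
Each entry involves only finitely many limits. Since $\langle TBf,Bg\rangle=\langle ATBf,g\rangle$, Lemma~\ref{l:AB} gives $\|\Phi_j\|\le\|T\|$.

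Evaluate the limits from the latest time to the earliest, starting with $\beta_T$. A time $i\in\alpha\cap\alpha'$ applies $Q_{c(i)}$ to the current form. A time belonging to just one of the sets gives zero, by \eqref{e:lin}. Thus the entry vanishes unless $\alpha$ and $\alpha'$ have the same intersection with $[j,\infty)$. In that case, by Step~1, it depends only on
\begin{itemize}
\item the sets $\alpha\cap[0,j)$ and $\alpha'\cap[0,j)$, and
\item the coordinates occurring in $\alpha\cap[j,\infty)$, listed in the order of their last occurrence.
\end{itemize}
There are finitely many such data. The forms of finite norm with these two properties therefore make up a finite-dimensional normed space $\mathfrak F_j$. It contains $\Phi_j$ for every choice of $\rho_0,\dots,\rho_{j-1}$.

For $j=0$ the form is diagonal. If the order of last occurrence in $\alpha$ is $\pi=(c_1,\dots,c_d)$, then \eqref{e:quad} gives
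\[
\Phi_0(w_\alpha,w_\alpha)=(Q_{c_1}\cdots Q_{c_d}\beta_T)(1,\dots,1)=\lambda_\pi(T).
\]
Hence $\Phi_0(f,g)=\langle\Lambda(T)f,g\rangle$ and $\|\Lambda(T)\|\le\|T\|$.

\smallskip\noindent\textsf{Step 3: choice of the functions.}
Suppose that $\rho_0,\dots,\rho_{j-1}$ have been chosen. As $\rho_j\to\cW$, the forms $\Phi_{j+1}$ converge pointwise to $\Phi_j$. They stay in a norm compact subset of $\mathfrak F_{j+1}$, so they converge in norm. Thus the set of $\rho_j$ which have level greater than that of $\rho_{j-1}$ and satisfy
\begin{equation}\label{e:choice}
\|\Phi_{j+1}-\Phi_j\|<2^{-j-2}\eta
\end{equation}
belongs to $\cW$. Choose $\rho_j$ so that this holds both for $T$ and for $\Id$, and define $A,B$ by \eqref{e:AB}. For fixed $f,g\in\cV$ we have $\Phi_j(f,g)=\langle ATBf,g\rangle$ once $j$ is large. Summing \eqref{e:choice} gives $\|ATB-\Lambda(T)\|<\eta$, and likewise $\|AB-\Id\|<\eta$. For the projectional reduction, take $\eta$ small and replace $A$ by $(AB)^{-1}A$.

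\smallskip\noindent\textsf{Step 4: the last assertion.}
By Lemmas~\ref{l:AB} and~\ref{l:ultra}, it suffices to check \eqref{e:small} for the forms occurring in Step~2. If $X_c$ is equivalent to neither $L^1$ nor $L^\infty$, then $\|\chi_K\|_{X_c}$ and $\|\chi_K\|_{X_c'}$ tend to zero with $|K|$, and \eqref{e:small} follows.

Let $T$ be a Haar multiplier. As long as $Q_c$ has not been applied, the terms in \eqref{e:small} for coordinate $c$ vanish for large $n$. Afterwards the form is local in $c$. Both terms then equal $|\beta(r_mh_Kf,r_m\chi_Kg)|$ for large $m$, and this is $O(|K|)$. \qed

\section{Capon's projections and Stein's inequality}\label{s:stein}

We repeatedly use Krivine's theorem \cite[Theorem~1.f.14]{LT}: a bounded operator $P$ between Banach lattices satisfies
\begin{equation}\label{e:kriv}
\Bigl\|\Bigl(\sum_j|Pf_j|^2\Bigr)^{1/2}\Bigr\|\le K_G\|P\|\Bigl\|\Bigl(\sum_j|f_j|^2\Bigr)^{1/2}\Bigr\| ,
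\end{equation}
where $K_G$ is Grothendieck's constant.

\subsection{Regular coordinates}
The next proposition combines known arguments. These are Bourgain's proof of Stein's inequality \cite{Bo2}, Burkholder's good-$\lambda$ method \cite{Bu}, and the construction of weights from square function estimates \cite{KLW,Ru}.

\begin{pro}\label{p:stein}
For $c\in[d]$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The coordinate $c$ is regular.
\item The operators $M_\varepsilon=\sum_n\varepsilon_nD_n^c$, $\varepsilon_n=\pm1$, are uniformly bounded on $F$.
\item There is $K$ such that, for all finite families of step functions $f_j$ and levels $n_j$,
\begin{equation}\label{e:stein}
\Bigl\|\Bigl(\sum_j|E^c_{n_j}f_j|^2\Bigr)^{1/2}\Bigr\|_F\le K\Bigl\|\Bigl(\sum_j|f_j|^2\Bigr)^{1/2}\Bigr\|_F .
\end{equation}
\end{enumerate}
In this case $\|S_Gf\|_F\sim\|S_{G\cup\{c\}}f\|_F$ for all $G\subset[d]$ and $f\in\cV$.
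\end{pro}

\begin{proof}
\textsf{(b) implies (c).} Move the digits of $x_c$ to a sparse set by an increasing map, and place the $n_j$ in the gaps. This changes neither side of \eqref{e:stein}. So we may assume that
\begin{equation}\label{e:sparse}
\text{the $n_j$ are distinct, and no $f_i$ depends on any $r_{n_j}(x_c)$.}
\end{equation}
Then $P=\sum_jD^c_{n_j}$ maps $r_{n_j}(x_c)f_j$ to $r_{n_j}(x_c)E^c_{n_j}f_j$. Now apply \eqref{e:kriv}.

\smallskip\noindent\textsf{Consequences of (c).} We work in the finite-dimensional lattice of functions of the first $N$ digits of each variable, and write $F'$ for its dual norm. Fix strictly positive $u_0,v_0$ in the unit balls of $F,F'$. Let $\mathcal K$ be the set of pairs $(u,v)$ in these balls with $u\ge u_0/2$ and $v\ge v_0/2$. Every lattice norm satisfies $\|\,|fg|^{1/2}\|^2\le\|f\|\|g\|$. Hence, for $(u,v)\in\mathcal K$, inequality \eqref{e:stein} gives
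\[
2\sum_j|\langle E^c_{n_j}f_j,g_j\rangle|\le K\Bigl\|\sum_jf_j^2/u\Bigr\|_F+K\Bigl\|\sum_jg_j^2/v\Bigr\|_{F'} .
\]
By the minimax theorem there are $u',v'\ge0$ in the unit balls of $F,F'$ such that
\[
2|\langle E^c_nf,g\rangle|\le K\int\Bigl(f^2\frac{v'}u+g^2\frac{u'}v\Bigr)\qquad\text{for all }f,g,n.
\]
Assign to $(u,v)$ the set of all resulting pairs $\frac12(u_0+u',v_0+v')\in\mathcal K$. This correspondence has non-empty convex values and a closed graph. By Kakutani's theorem it has a fixed point $(u,v)$. There $u'\le2u$ and $v'\le2v$, so every $E_n^c$ has norm at most $2K$ on $L^2(w)$, where $w=v/u$. Equivalently, $w$ is a dyadic $A_2$ weight in $x_c$ with characteristic at most $4K^2$, for every value of the other variables.

Suppose that $\|g\|_{L^2(w)}\le C\|f\|_{L^2(w)}$ for all such weights. If $|f|\le u_0$, then, since $\int uv\le1$,
\[
\int|g|v_0\le2\int|g|v\le2\|g\|_{L^2(w)}\le4C\|u\|_{L^2(w)}\le4C .
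\]
As $u_0$ and $v_0$ were arbitrary, $\|g\|_F\le4C\|f\|_F$.

Haar multipliers with entries $\pm1$ are bounded on $L^2(w)$ by a constant depending only on the dyadic $A_2$ characteristic of $w$ \cite{Wi}. This gives (b), and also the unconditionality of the Haar system in $X_c$. Averaging over signs gives $\|S_Gf\|_{L^2(w)}\sim\|S_{G\cup\{c\}}f\|_{L^2(w)}$ for $f\in\cV$, and hence the last assertion.

\smallskip\noindent\textsf{(b) implies (a).} It remains to show that $W_c$ is UMD. By (b), the $M_\varepsilon$ are bounded from $L^\infty(W_c)$ to $L^1(W_c)$ on step functions, say by $K_0$. The same holds on every dyadic interval with its normalized measure.

Let $f$ be a $W_c$-valued step function of mean zero and $g=M_\varepsilon f$. Denote their martingale maximal functions by $f^*,g^*$. Fix $t>0$ and $0<\delta<1/4$. Let $I$ be a maximal dyadic interval on which the average of $g$ has norm greater than $t$, and suppose that $I$ meets $\{f^*\le\delta t\}$. That average then has norm at most $(1+2\delta)t$. Start the martingale of $f$ at $I$, and stop it at the first interval which has a half where the average of $f$ has norm greater than $3\delta t$. The total increment is bounded by $4\delta t$, and no point of $\{f^*\le\delta t\}$ is stopped. Apply Doob's weak type inequality to the transform of this increment and sum over $I$. We obtain
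\[
|\{g^*>2t,\ f^*\le\delta t\}|\le8K_0\delta\,|\{g^*>t\}| .
\]
For small $\delta$, integration gives $\|g^*\|_2\le C\|f^*\|_2\le2C\|f\|_{L^2(W_c)}$. Dyadic martingales suffice to test the UMD property \cite[Theorem~4.2.5]{HNVW}.

\smallskip\noindent\textsf{(a) implies (b).} Write a $W_c$-valued step function as $f=\|f(\cdot)\|u$ with $\|u(\cdot)\|\le1$. Choose a step function $u^*$, with values in the unit ball of $W_c^*$, which norms $M_\varepsilon f$ pointwise. By the UMD property, the scalar operator $\phi\mapsto u^*(M_\varepsilon(\phi u))$ is bounded on each $L^p$, $1<p<\infty$, uniformly in $f$ and $\varepsilon$. By Boyd's interpolation theorem \cite[Theorem~2.b.11]{LT}, it is uniformly bounded on $X_c$. Thus the $M_\varepsilon$ are uniformly bounded on $X_c(W_c)$, and therefore on $F$.
\end{proof}

In particular,
\begin{equation}\label{e:plus}
\|f\|_Z\sim\|S_{H^+}f\|_F,\qquad f\in\cV.
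\end{equation}

\subsection{Bounded combinations of Capon projections}

\begin{proof}[Proof of Theorem~\ref{t:bdd}]
Sufficiency follows from \eqref{e:plus}. Conversely, let $D=\sum a_\pi\cC_\pi$ be bounded. Two orderings which agree on $H^+$ are connected by transpositions of neighbours, each involving a coordinate outside $H^+$. So suppose that $\pi$ and $\pi'$ differ by a transposition of neighbours $b,c$, where $c\notin H$, and that $a_\pi\ne a_{\pi'}$. It suffices to prove \eqref{e:stein} for $c$.

We may assume that $c$ precedes $b$ in $\pi$. After subtracting a scalar operator and rescaling, we may also assume that $a_\pi=1$ and $a_{\pi'}=0$. Since $E_0^c$ is a contraction on $F(\ell^2)$, we may take $E_0^cf_j=0$.

Let the $f_j$ depend only on digits below $N$, and put $M=N+d$. Move the digits of $x_c$ so that \eqref{e:sparse} holds, and so that these digits and all $n_j$ lie in an interval $[M,M')$. Put $w=\prod_{e\ne b,c}r_{m_e}(x_e)$. Here the $m_e$ increase strictly along $\pi$; they lie in $[N,M)$ if $e$ precedes $c$, and exceed $M'$ otherwise.

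Let $\mathcal G$ be the lattice of functions which depend only on the digits below $M'$ of $x_b,x_c$ and on the digits below $N$ of the other variables. Define $P\colon\mathcal G\to\mathcal G$ by
\[
Pf=wD\bigl(w(\Id-E_M^b)(\Id-E_M^c)f\bigr).
\]
Only the orderings $\pi$ and $\pi'$ occur in the argument of $D$. Expanding in Walsh functions gives
\[
P(r_{n_j}(x_b)f_j)=r_{n_j}(x_b)E^c_{n_j}f_j .
\]
If $f\in\mathcal G$ has mean zero in $x_b$ and in $x_c$, then $\|wf\|_Z\sim\|S_{H\cap\{b\}}f\|_F$. If $b\in H$, we obtain \eqref{e:stein} by applying $P$ to $\sum_jr_{n_j}(x_b)f_j$. If $b\notin H$, then $P$ is bounded on the lattice $(\mathcal G,\|\cdot\|_F)$ by a fixed multiple of $\|D\|$, and \eqref{e:stein} follows from \eqref{e:kriv}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:unc}]
Theorem~\ref{t:bdd} and \eqref{e:plus} give (i)$\Leftrightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). For (iv)$\Rightarrow$(ii) we adapt the reproducibility argument of \cite{LP}.

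Let $J$ embed $Z$ into a space with an unconditional basis. The spaces $Z_j=\operatorname{span}\{w_\alpha:\max\alpha=j\}$ form a monotone finite-dimensional decomposition of $Z$. Carry out Step~3 of Section~\ref{s:stab} for $T=\Id$ and $\eta=1/2$, so that $B$ is an isomorphic embedding. If $\max\alpha=j$, then $J\rho_\alpha\to0$ weakly as $\rho_j\to\cW$. This is \eqref{e:lin} for forms of the type $l(f)\int g$. We can therefore arrange in addition that $\|(\Id-P_j)JB|_{Z_j}\|\le2^{-j}$, where the $P_j$ project onto successive intervals of the unconditional basis.

It follows that the decomposition $(Z_j)$ is unconditional. For each $c$, the projection onto the span of the $Z_j$ with $c(j)=c$ is thus bounded. It is the sum of the $\cC_\pi$ for which $\pi$ ends in $c$. By Theorem~\ref{t:bdd}, $c\in H^+$.
\end{proof}

\subsection{Removing the regular coordinates}

\begin{proof}[Proof of Theorem~\ref{t:ideals}]
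(i) As in Capon's work \cite{Ca}, we raise frequencies without changing the square function. Let $G=H^+\setminus H^-$ be the set of regular coordinates. Choose an injective map $n\mapsto n'$ of $\N^{H^+}$ such that $n'$ agrees with $n$ on $H^-$, while the $n'_c$, $c\in G$, exceed all entries of $n$ and increase strictly with $c$. Put $w_n=\prod_{c\in G}r_{n'_c}(x_c)$ and
\[
B_0f=\sum_nw_nD_nf,\qquad A_0f=\sum_nD_n(w_nD_{n'}f),\qquad f\in\cV.
\]
Then $A_0B_0=\Id$ and $S_{H^+}B_0f=S_{H^+}f$. So $B_0$ is bounded by \eqref{e:plus}. In the formula for $A_0$, the factors of $D_n$ belonging to $H^-$ act trivially. Each other factor is a difference of two conditional expectations in a regular coordinate. Hence $A_0$ is bounded by \eqref{e:stein}.

Extend an ordering $\omega$ of $H^-$ to an ordering $\hat\omega$ of $[d]$ by appending first $G$ and then the remaining coordinates, both in increasing order. Theorem~\ref{t:bdd}, applied to $\Lambda(T)$, gives
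\begin{equation}\label{e:second}
A_0\Lambda(T)B_0=\sum_\omega\lambda_{\hat\omega}(T)\cC_\omega .
\end{equation}
Now (i) follows from Theorem~\ref{t:red}.

(ii) A maximal ideal $\mathcal J$ is closed. If it contains $T$, then it contains the operator \eqref{e:second}, and hence each $\cC_\omega$ with $\lambda_{\hat\omega}(T)\ne0$. Since $\sum_\omega\cC_\omega=\Id$, some $\lambda_{\hat\omega}$ vanishes on $\mathcal J$. The sum of two distinct maximal ideals is $\cL(Z)$, so they cannot lie in the kernel of the same functional.

(iii) If $k\le1$, the operator \eqref{e:second} is a scalar $\lambda$. One of $|\lambda|$ and $|1-\lambda|$ is at least $1/2$, and a Neumann series gives the factorization.

Let $X_1=L^p$. Consider the $h_R$ whose first side lies in one of the intervals $[2^{-n},2^{-n+1})$, $n\ge1$. They span a copy of $\ell^p(Z)$. If $1\in H$, this copy is complemented by unconditionality in the first coordinate. Otherwise it is the kernel of the conditional expectation in $x_1$ with respect to these intervals, which is a contraction on $Z$. Hence $Z\simeq\ell^p(Z)\oplus Z'$ for some $Z'$, and so $Z\simeq\ell^p(Z)\oplus Z\simeq\ell^p(Z)$. For every projection on $Z$, either the range or the kernel contains a complemented copy of $Z$. By Pe\l czy\'nski's decomposition method, that summand is isomorphic to $Z$. For $X_1=C(\Delta)$, use $c_0(Z)$ in place of $\ell^p(Z)$.
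\end{proof}

\section{Hardy spaces with $d!$ maximal ideals}\label{s:sharp}

Throughout this section $Z$ is the space in Theorem~\ref{t:sharp}, and $\gamma=\sum_c\gamma_c<1/2$. We use the equivalent norm $\|Sf\|_F$, where $S=S_{[d]}$. This makes $Z$ a Banach lattice with atoms $h_R$. The function space $F$ has an order continuous norm and the Fatou property.

The idea is that a factorization must reproduce each frequency $n_c$ in one of the first $c$ coordinates. This forces it to preserve the order of the frequencies.

\subsection{Estimates for Zygmund classes}

\begin{lem}\label{l:zyg}\hfill
\begin{enumerate}[label=(\roman*)]
\item For $f_1,\dots,f_N\in F$ we have $\sum_i\|f_i\|_F\le\log^\gamma(eN)\,\|\sum_i|f_i|\|_F$.
\item For each $c$, as $t\to0$,
\[
\sup\Bigl\{\int\min(f^2,1):\|f\|_{W_c}\le t\Bigr\}=o\bigl(t\log^{-\gamma_c}(1/t)\bigr).
\]
\item Let $u_l\in F$, and suppose that the square roots of the convex combinations of the $u_l^2$ form a bounded set $\mathcal K\subset F$. Then every a.e.\ convergent sequence in $\mathcal K$ converges in $F$.
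\end{enumerate}
\end{lem}

\begin{proof}
(i) By iteration and density, it suffices to treat non-negative step functions in a single space $L\log^aL$, with $a$ in place of $\gamma$. When $\sum f_i$ is fixed, the convex function $\sum\|f_i\|$ is maximal for disjoint $f_i$. For these, apply to the level sets the inequality
\[
\sum_{i=1}^N\varphi_a(t_i)\le N\varphi_a(t/N)\le\log^a(eN)\varphi_a(t),\qquad t=\sum_it_i .
\]

(ii) The case $c=d$ is trivial. Otherwise put $a=\gamma_{c+1}$. Let $0\le h\le1$ and $\mu(\tau)=|\{h>\tau\}|$. We have $\varphi_a'(\tau)\ge\frac12\log^a(e/\tau)$ and
\[
\log(e/\mu(\tau))\log(e/\tau)\ge\log\frac e{\tau\mu(\tau)}\ge\log\frac e{\int h}.
\]
Therefore
\[
\|\varphi_a(h)\|_{L\log^aL}=\int_0^1\varphi_a(\mu(\tau))\varphi_a'(\tau)\,d\tau\ge\frac12\varphi_a\Bigl(\int h\Bigr).
\]
All exponents in $W_c$ are at least $a$. Induction on the number of variables gives $\|\chi_\Gamma\|_{W_c}\ge2^{-d}\varphi_a(|\Gamma|)$ for measurable $\Gamma$.

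Now let $\|f\|_{W_c}\le t$, and let $\mu$ be the distribution function of $|f|$. Then $\tau\varphi_a(\mu(\tau))\le2^dt$. In particular $\mu(\tau)\le2^d\sqrt t$ for $\tau\ge\sqrt t$. Splitting the integral at $\sqrt t$, we get for small $t$
\[
\int\min(f^2,1)=2\int_0^1\tau\mu(\tau)\,d\tau\le C\bigl(t^{3/2}+t\log^{-a}(1/t)\bigr).
\]
Since $a>\gamma_c$, this proves (ii).

(iii) By Egorov's theorem, it suffices to show that $\sup_{v\in\mathcal K}\|\chi_\Gamma v\|_F\to0$ as $|\Gamma|\to0$. Otherwise, order continuity provides $\varepsilon>0$, functions $v_i\in\mathcal K$ and disjoint sets $\Gamma_i$ with $\|\chi_{\Gamma_i}v_i\|_F\ge\varepsilon$. By (i),
\[
N\varepsilon\le\log^\gamma(eN)\Bigl\|\Bigl(\sum_{i=1}^Nv_i^2\Bigr)^{1/2}\Bigr\|_F\le C\sqrt N\log^\gamma(eN),
\]
which fails for large $N$.
\end{proof}

\subsection{The measure associated with a factorization}
Fix contractions $A,B$ on $Z$. Write $Bh_R=\sum_QB_{QR}h_Q$ and $Ah_Q=\sum_RA_{RQ}h_R$, and define a measure on pairs of rectangles by
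\[
\kappa(R,Q)=|R|\,|A_{RQ}B_{QR}| .
\]
Inserting a change of signs between $A$ and $B$ shows that
\begin{equation}\label{e:mass}
|\langle ABh_R,h_R\rangle|\le\sum_Q\kappa(R,Q)\le|R| .
\end{equation}
Let $R$ range over a finite set, and let $y_R$ and $\phi(R,Q)$ be non-negative and bounded. Then
\begin{align}
\Bigl\|\Bigl(\sum_{R,Q}y_R^2B_{QR}^2\chi_Q\Bigr)^{1/2}\Bigr\|_F&\le K_G\Bigl\|\sum_Ry_Rh_R\Bigr\|_Z,\label{e:K1}\\
\sum_{R,Q}\kappa(R,Q)\phi(R,Q)y_R&\le K_G\Bigl\|\Bigl(\sum_{R,Q}\phi(R,Q)^2B_{QR}^2\chi_Q\Bigr)^{1/2}\Bigr\|_F\Bigl\|\sum_Ry_Rh_R\Bigr\|_{Z^*}.\label{e:K2}
\end{align}
The first inequality is \eqref{e:kriv} for $B$ and the vectors $y_Rh_R$. For the second, apply \eqref{e:kriv} to $A$ and the vectors $z_R=\sum_Q\operatorname{sgn}(A_{RQ})\phi(R,Q)|B_{QR}|h_Q$. The coefficient of $h_R$ in $Az_R$ is $|R|^{-1}\sum_Q\kappa(R,Q)\phi(R,Q)$, and pairing with $\sum y_Rh_R$ gives \eqref{e:K2}.

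In the next proposition, $\cD_{i,n}$ denotes the set of rectangles with level $i$ in coordinate $c$ and levels $n\in\N^{d-1}$ in the other coordinates.

\begin{pro}\label{p:key}
Let $c\in[d]$, $G\subset[c]$, $L\in\N$, and let $\mathcal N$ be any ultrafilter on $\N^{d-1}$. Let $\cQ_M$ consist of the rectangles with levels at least $M$ in the coordinates $G$ and at most $L$ in the coordinates $[c]\setminus G$. Then
\[
\lim_{i\to\cU}\lim_{M\to\cU}\lim_{n\to\mathcal N}\kappa(\cD_{i,n}\times\cQ_M)=0 .
\]
\end{pro}

\begin{proof}
For $(R,Q)\in\cD_{i,n}\times\cQ_M$, spread the mass $\kappa(R,Q)$ uniformly over the product of the $c$-th side of $R$ and the sides of $Q$ indexed by $G$. The sum is a measure $\nu_{i,M,n}$ on $\Delta\times\Delta^G$, of mass at most $1$ by \eqref{e:mass}. We denote points of this space by $(s,y)$, and identify $y$ with $(x_b)_{b\in G}$. Let $\nu$ be the weak$^*$ limit of these measures, taken in the stated order. Suppose that $\nu\ne0$. Let $\bar\nu$ be its marginal on $\Delta^G$, and let $\nu_y$ be the conditional distribution of $s$ given $y$.

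\smallskip\noindent\textsf{Step 1: limiting square functions.}
Choose a sequence $(i_l,M_l,n_l)$, with $i_l$ and $M_l$ strictly increasing, along which the measures converge to $\nu$. For a clopen set $\Gamma\subset\Delta$, define $u_{\Gamma,l}\ge0$ by
\[
u_{\Gamma,l}^2=\sum B_{QR}^2\chi_Q .
\]
The sum is over $Q\in\cQ_{M_l}$ and over those $R\in\cD_{i_l,n_l}$ whose $c$-th side lies in $\Gamma$. For convex coefficients $\theta_l$, inequality \eqref{e:K1} gives
\[
\Bigl\|\Bigl(\sum_l\theta_lu_{\Gamma,l}^2\Bigr)^{1/2}\Bigr\|_F\le K_G\varphi_{\gamma_c}(|\Gamma|).
\]
If non-negative functions $f_l$ have a convex hull which is bounded in measure, then there are $g_k\in\operatorname{conv}\{f_l:l\ge k\}$ converging a.e.\ to a finite limit \cite[Lemma~A1.1]{DS}. Apply this to $f_l=u_{\Gamma,l}^2$. By diagonalization, the same coefficients can be used for all $\Gamma$. By Lemma~\ref{l:zyg}(iii), the square roots converge in $F$ to functions $u_\Gamma$.

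We have $\|u_\Gamma\|_F\le K_G\varphi_{\gamma_c}(|\Gamma|)$, and $u_\Gamma^2$ is additive in $\Gamma$. In the coordinates $[c]\setminus G$, the function $u_\Gamma$ depends only on the first $L$ digits.

Let $\Gamma_1,\dots,\Gamma_N$ be a clopen partition of $\Delta$, and let $\phi_\xi\colon\Delta^G\to[0,1]$ be step functions. For large $l$ they are constant on each $Q\in\cQ_{M_l}$. Apply \eqref{e:K2} with
\[
y_R=\sqrt{\theta_l},\qquad\phi(R,Q)=\sqrt{\theta_l}\,\phi_\xi(Q)\chi_{\cQ_{M_l}}(Q)
\]
whenever $R\in\cD_{i_l,n_l}$ has its $c$-th side in $\Gamma_\xi$. The square function of $\sum y_Rh_R$ equals $1$. Its norm in $Z^*$ is therefore at most $1$, by the Cauchy--Schwarz inequality. In the limit we obtain
\begin{equation}\label{e:limit}
\sum_\xi\int\nu_y(\Gamma_\xi)\phi_\xi(y)\,d\bar\nu(y)\le K_G\Bigl\|\Bigl(\sum_\xi\phi_\xi^2u_{\Gamma_\xi}^2\Bigr)^{1/2}\Bigr\|_F .
\end{equation}
This extends to Borel functions $\phi_\xi\colon\Delta^G\to[0,1]$, by approximating them a.e.\ with respect to the sum of $\bar\nu$ and Lebesgue measure.

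\smallskip\noindent\textsf{Step 2: the conditional distributions have atoms.}
Suppose that $\nu_y$ is non-atomic for $\bar\nu$-a.e.\ $y$. Given $N\ge2$, assign the intervals of $\cD_m$ independently and uniformly to sets $\Gamma_1,\dots,\Gamma_N$. The variance of $\nu_y(\Gamma_\xi)$ is at most $\sum_{I\in\cD_m}\nu_y(I)^2$, which tends to zero as $m\to\infty$. So there is a partition with
\[
|\Gamma_\xi|\le\frac2N,\qquad\sum_\xi\int\Bigl|\nu_y(\Gamma_\xi)-\frac1N\Bigr|\,d\bar\nu\le\frac{\|\nu\|}4 .
\]
The function $\|u_{\Gamma_\xi}\|_{W_c}$ depends on $x_1,\dots,x_c$. Let $v_\xi(y)$ be a finite Borel version of its maximum over the coordinates $[c]\setminus G$, and put $v=N^{-1}\sum_\xi v_\xi$. Each maximum has at most $2^{Ld}$ terms. Hence
\[
\int v\,dy\le Ct_N,\qquad t_N=N^{-1}\log^{\gamma_c}N,
\]
with $C$ independent of $N$. Let $\phi_\xi$ be the indicator of $\{v_\xi\le2v\}$. At each point at least half of the $\phi_\xi$ equal $1$. So the left side of \eqref{e:limit} is at least $\|\nu\|/4$.

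Put $g_N=(\sum_\xi\phi_\xi u_{\Gamma_\xi}^2)^{1/2}$ and fix $K>0$. Outside a set of $y$ of Lebesgue measure at most $C/K$ we have $v\le Kt_N$. There Lemma~\ref{l:zyg}(ii) gives, uniformly,
\[
\int\min(g_N^2,1)\,dx_{c+1}\cdots dx_d\le N\cdot o\bigl(t_N\log^{-\gamma_c}N\bigr)=o(1).
\]
Thus $g_N\to0$ in measure. Since $g_N\le u_\Delta\in F$, it follows that $\|g_N\|_F\to0$. This contradicts \eqref{e:limit}.

Selecting a largest atom of $\nu_y$, where there is one, we obtain a Borel map $\psi\colon\Delta^G\to\Delta$ and $\delta>0$ with $\nu\{s=\psi(y)\}>\delta$.

\smallskip\noindent\textsf{Step 3: atoms are impossible.}
We choose levels $k_0<k_1<\cdots$ and step functions $\psi_j\colon\Delta^G\to\{\pm1\}$ such that the clopen sets
\[
\Omega_j=\{(s,y):r_{k_l}(s)=\psi_l(y)\text{ for all }l<j\}
\]
satisfy
\[
\nu(\Omega_j\cap\{s=\psi(y)\})>\delta,\qquad
\lim_{M\to\cU}\lim_{n\to\mathcal N}\nu_{k_j,M,n}(\Omega_j)>\delta .
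\]
Given $\Omega_j$, the first inequality allows us to choose $k_j$ satisfying the second. A sufficiently good approximation $\psi_j$ of $r_{k_j}\circ\psi$ in $\bar\nu$-measure then preserves the first inequality for $\Omega_{j+1}$.

Fix $m$. Choose $M$ and $n$ such that, for all $j<m$, the function $\psi_j$ depends only on the digits below $M$ and $\nu_{k_j,M,n}(\Omega_j)>\delta$. Put $\mathcal A=\bigcup_{j<m}\cD_{k_j,n}$. By \eqref{e:K1},
\[
u=\Bigl(\sum_{R\in\mathcal A}\sum_QB_{QR}^2\chi_Q\Bigr)^{1/2}\quad\text{satisfies}\quad\|u\|_F\le K_G\sqrt m .
\]
For $\varepsilon\in\{\pm1\}^m$ and $j\le m$, define
\[
Y^\varepsilon=\{y:\psi_l(y)=\varepsilon_l\text{ for all }l<m\},\qquad
\Gamma_j^\varepsilon=\{s:r_{k_l}(s)=\varepsilon_l\text{ for all }l<j\}.
\]
Let $g^\varepsilon$ be the sum of the $h_R$ over all $j<m$ and all $R\in\cD_{k_j,n}$ with $c$-th side in $\Gamma_j^\varepsilon$. We claim that $\|g^\varepsilon\|_{Z^*}\le2$. Indeed, let $z=\sum a_Rh_R$. The function $z_j=\sum_{R\in\cD_{k_j,n}}|a_R|\chi_R$ is at most $Sz$ and does not depend on $r_{k_j}(x_c)$. Hence
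\[
|\langle z,g^\varepsilon\rangle|\le\sum_{j<m}\int_{\{x_c\in\Gamma_j^\varepsilon\}}z_j
=2\sum_{j<m}\int_{\{x_c\in\Gamma_j^\varepsilon\setminus\Gamma_{j+1}^\varepsilon\}}z_j\le2\int Sz\le2\|z\|_Z .
\]
Apply \eqref{e:K2} with $\sum y_Rh_R=g^\varepsilon$. Take $\phi(R,Q)=1$ if $R\in\mathcal A$, $Q\in\cQ_M$ and $Q\subset\{y\in Y^\varepsilon\}$, and $\phi(R,Q)=0$ otherwise. Summing over $\varepsilon$ and using Lemma~\ref{l:zyg}(i), we obtain
\[
m\delta<\sum_{j<m}\nu_{k_j,M,n}(\Omega_j)\le2K_G\sum_\varepsilon\|\chi_{Y^\varepsilon}u\|_F\le2K_G^2\sqrt m\,\log^\gamma(e2^m).
\]
Since $\gamma<1/2$, this is false for large $m$. Hence $\nu=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}}
Let $\pi=(c_1,\dots,c_d)$, and suppose that $\lambda_\pi(A\cC_{\pi'}B)\ne0$. We may assume that $A,B$ are contractions and that $B=\cC_{\pi'}B$. We show that $\pi'=\pi$ by recording at which of the $d$ limits each level of $Q$ escapes to infinity.

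Give the ordered set
\[
\mathbb L=\{0<1<2<\dots<\infty<\infty_1<\dots<\infty_d\}
\]
its compact order topology. For $n\in\N^d$, restrict $\kappa$ to the pairs with $R\in\cD_n$. Let $\mu_d$ be its image on $\mathbb L^d$ under the map which sends $(R,Q)$ to the levels $(m_1,\dots,m_d)$ of $Q$. For $j=d,\dots,1$, let $\mu_j'$ be the weak$^*$ limit of $\mu_j$ as $n_{c_j}\to\cU$. Let $\mu_{j-1}$ be the image of $\mu_j'$ under the map which renames every entry $\infty$ as $\infty_j$.

The measure $\mu_j$ depends on $n_{c_1},\dots,n_{c_j}$. It is carried by points whose entries are finite or among $\infty_{j+1},\dots,\infty_d$. These entries are non-decreasing along $\pi'$, because this condition is closed and survives each renaming. By \eqref{e:mass}, $\mu_0\ne0$.

Fix $j$ and $n_{c_1},\dots,n_{c_{j-1}}$, and put $c=c_j$. The set of points with $m_b\ne\infty$ for all $b\le c$ is a countable union of clopen sets
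\[
O=\{m_b>\infty\text{ for }b\in G,\quad m_b\le L\text{ for }b\in[c]\setminus G\}.
\]
Replacing $m_b>\infty$ by $m_b\ge M$ gives a larger clopen set, which is invariant under all renamings. Therefore, for every $M$,
\[
\mu_j(O)\le\lim_{n_{c_{j+1}}\to\cU}\cdots\lim_{n_{c_d}\to\cU}\kappa(\cD_n\times\cQ_M).
\]
The right side is a limit along an ultrafilter on the levels other than $n_c$. So Proposition~\ref{p:key} gives $\mu_j'(O)=0$. Thus $\mu_{j-1}$-almost every point has $m_b=\infty_j$ for some $b\le c_j$. This condition is clopen and is unaffected by the later renamings, so it holds $\mu_0$-almost everywhere.

There is therefore a point $m\in\mathbb L^d$, non-decreasing along $\pi'$, such that for each $j$ we have $m_{b(c_j)}=\infty_j$ for some $b(c_j)\le c_j$. The map $b\colon[d]\to[d]$ is injective and satisfies $b(c)\le c$, so it is the identity. Hence $m$ is strictly increasing along $\pi$, and $\pi'=\pi$. This proves \eqref{e:orth}.

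By \eqref{e:orth}, the ideal generated by the $\cC_{\pi'}$ with $\pi'\ne\pi$ lies in $\ker\lambda_\pi$. It is therefore contained in a maximal ideal, which cannot contain $\cC_\pi$. These $d!$ maximal ideals are distinct, and by Theorem~\ref{t:ideals} there are no others.

Finally, if $AB=\Id$, then \eqref{e:orth} gives $\lambda_\pi(A\cC_{\pi'}B)=\delta_{\pi\pi'}$. A class to which $\cL(Z)$ reduces thus contains operators $T_{\pi'}$ for which the matrix $(\lambda_\pi(T_{\pi'}))$ is as close to the identity matrix as we wish. Such operators are linearly independent. \qed

\end{document}
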